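\documentclass[12pt]{article}
\usepackage{amssymb}
\title{A short proof that supersimple division rings are commutative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of the theorem of Pillay, Scanlon and Wagner that supersimple fields have trivial Brauer group and supersimple division rings are commutative. Four terms of a Morley sequence take the place of stabilizers and connected components, and a relation in the modular group takes the place of the earlier analysis in characteristic $0$.
\end{abstract}

\section{Introduction}
Forking is well behaved in Shelah's simple theories \cite{Shelah}, by work of Kim \cite{Kim}, and it satisfies the Independence Theorem of Kim and Pillay \cite{KP}. Groups in such theories have generic types \cite{Pillay}. Using these tools, Pillay, Scanlon and Wagner \cite{PSW} proved that a supersimple field has trivial Brauer group, and then that a supersimple division ring is commutative. See also \cite[Section 5.6]{Wagner}.

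Both halves of their theorem have since been carried to other settings. Pillay and Walsberg \cite{PW} treat the Brauer group of a perfect large simple field, following \cite{PSW} and quoting its main proposition on sums of multiplicative cosets. Milliet \cite{Milliet} shows that a division ring of positive characteristic with simple theory is finite-dimensional over its centre. Hempel and Palac\'{\i}n \cite{HP} obtain the same conclusion for superrosy division rings of any characteristic, by an eleven-step argument using theorems of Schlichting and Kaplansky.

Here we reprove the whole theorem, for type-definable division rings as in \cite{PSW}. We keep the original outline and replace its two hard steps.

The first is the solvability of $ax^m+by^m=c$. In \cite{PSW} this rests on stabilizers, connected components, a result on products of generic types, and a comparison of the additive and multiplicative structures. We instead write down three pairs of elements and amalgamate them into a triangle. The linear forms we use resemble the Milliken--Taylor sums of Ramsey theory, as treated for example in \cite{DiNasso}. Compare also Turnwald's use of the Hales--Jewett theorem for multiplicative subgroups of finite index \cite{Turnwald}.

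The second is the infinite-dimensional case in characteristic $0$. In \cite{PSW} the argument splits according to whether the centre is closed under square roots, and it calls on the coset proposition a second time. We observe that $x\mapsto 1-x^{-1}$ has order $3$. So once $x\mapsto x+1$ fixes every noncentral conjugacy class, the involution $x\mapsto -x^{-1}$ does too, and this at once produces a noncentral algebraic element.

We have not found these two arguments in the literature. The other ideas are known. From \cite{PSW} we take the minimal counterexample, the use of the norm form $x^p-ay^p$, the genericity of conjugacy classes, and the conjugacy of an element with its central translates. The argument in positive characteristic is also theirs, in the form given in \cite[Theorem 2.9, Steps 3 and 5]{HP}. The Sylow reduction for the Brauer group is classical.

We assume basic forking calculus. Beyond that, the model theory we quote is Fact 2.1, and the algebra is textbook material. No result of \cite{PSW} is assumed. Section 2 contains three lemmas on generic types and ranks. In section 3 we solve the equation above, in section 4 we deduce that the Brauer group is trivial, and in section 5 we prove commutativity.

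\section{Generic types and ranks}
We work in a big saturated model $\bar M$ of a supersimple theory. Parameter sets $A,B$ and elementary submodels $M$ are small, and ``bounded'' means of small cardinality. An infinite type-definable set is unbounded. We write $a\equiv_M b$ for $tp(a/M)=tp(b/M)$.

For $X$ type-definable over $A$, put $SU(X)=\sup\{SU(x/A):x\in X\}$. This does not depend on $A$, is preserved by definable bijections, and is $0$ only for finite $X$. The following is standard; see \cite{KP}, \cite{Pillay} and \cite{Wagner}. The symbol $\oplus$ denotes the natural sum of ordinals.

\begin{Fact}
(i) (Lascar inequalities.)
\[ SU(a/Ab)+SU(b/A)\le SU(ab/A)\le SU(a/Ab)\oplus SU(b/A). \]
(ii) A group $G$ type-definable over $A$ has an element $g$ which is {\em generic over $A$}, meaning that $SU(g/A)=SU(G)$.
\newline
(iii) (Independence Theorem.) Suppose that $a_1\equiv_M a_2$, and that each of the pairs $(b,c)$, $(a_1,b)$, $(a_2,c)$ is independent over $M$. Then $tp(a_1/Mb)\cup tp(a_2/Mc)$ is consistent.
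\end{Fact}

Suppose $G$ is type-definable over $A$ and $g$ is generic over $B\supseteq A$. By maximality of its rank, $g$ is independent from $B$ over $A$. Also, any element of $G$ interalgebraic with $g$ over $B$ is generic over $B$. For a division ring, ``generic'' refers to the additive group.

The first lemma is folklore.

\begin{Lemma}
Let $\sim$ be an equivalence relation which, together with its domain, is type-definable over $M$. If $y\sim x$ for some $x$ independent from $y$ over $M$, then $y\sim y'$ for all $y'\equiv_M y$.
\end{Lemma}
{\em Proof.} Choose $x'$ with $x'y'\equiv_M xy$. If $y$ and $y'$ are independent over $M$, then $tp(x/My)\cup tp(x'/My')$ has a realization by Fact 2.1(iii), and this is equivalent to both $y$ and $y'$. In general, compare each of $y,y'$ with a third realization of $tp(y/M)$ independent from both.

\begin{Lemma}
Let $E$ be a division subring of a division ring $D$, and let $V\subsetneq W$ be left $E$-subspaces of $D$, all of these being type-definable. Then $SU(V)+SU(E)\le SU(W)$.
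\end{Lemma}
{\em Proof.} Fix $w\in W\setminus V$, and work over $w$ and the defining parameters. Take $e$ generic in $E$, and $v$ generic in $V$ over $e$. The element $v+ew$ of $W$ is interdefinable with the pair $(v,e)$. Apply Fact 2.1(i).

\vspace{3mm}
The next lemma is due to Wagner \cite{Wagner}, after Berline and Lascar \cite{BL} in the superstable case, and is quoted without proof in \cite{PSW}. We include a direct proof. Its device of writing an element as a quotient of differences is familiar from sum-product estimates such as \cite{BKT}.

\begin{Lemma}
If $D$ is an infinite type-definable division ring, then $SU(D)=\omega^\alpha n$ for some ordinal $\alpha$ and some integer $n\ge1$.
\end{Lemma}
{\em Proof.} Let $\rho=\omega^\alpha n$ be the leading term of the Cantor normal form of $SU(D)$. A generic type of $D$ has an extension $q$ of rank exactly $\rho$; work over its domain. Choose independent $g,x,y$, with $g$ generic and $x,y$ realizing $q$, and put $z=gx+y$. Then
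\[ \rho\cdot2\le SU(x,y/g)\le SU(x,y/g,z)\oplus SU(z/g). \]
Since $SU(z/g)<\omega^\alpha(n+1)$, it follows that $SU(x,y/g,z)\ge\rho$.

Let $(x',y')$ realize $tp(x,y/g,z)$ independently from $(x,y)$ over $g,z$. Then $SU(x',y'/g,x,y)\ge\rho>0$, so $(x',y')\ne(x,y)$. As $gx+y=gx'+y'$, we get $x\ne x'$ and $g=(y'-y)(x-x')^{-1}$. Hence
\[ \rho+\rho\cdot2+SU(g)\le SU(x',y',x,y,g)=SU(x',y',x,y)\le\rho\cdot4. \]
Thus $SU(D)=SU(g)\le\rho$.

\section{Supersimple fields}
\begin{Proposition}
Let $K$ be an infinite type-definable field, let $m\ge1$, and let $a,b,c\in K^*$. Then $ax^m+by^m=c$ has a solution in $K$.
\end{Proposition}
{\em Proof.} Let $M$ contain $a,b,c$ and the parameters defining $K$. Let $e_1,e_2,e_3,e_4$ begin a Morley sequence over $M$ in a generic type of $K$. So the sequence is $M$-indiscernible, and each $e_i$ is generic over $M$ and the other terms. All the differences $e_i-e_j$ with $i<j$ realize the type over $M$ of $d=e_1-e_2\ne0$.

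If $t$ is generic over $Md$ then so is $dt^m$, which is therefore independent from $d$ over $M$. Lemma 2.2, applied to the cosets of $(K^*)^m$ in $K^*$, gives:
\begin{center}
$(*)$\quad every realization of $tp(d/M)$ lies in $d\,(K^*)^m$.
\end{center}

For $i<j<k$ put $s_{ijk}=ae_i+be_j+ce_k$. By indiscernibility these elements all have the same type over $M$. Note that
\begin{eqnarray*}
s_{134}-s_{234}&=&a(e_1-e_2),\\
s_{124}-s_{134}&=&b(e_2-e_3),\\
s_{123}-s_{124}&=&c(e_3-e_4).
\end{eqnarray*}
In each line the two elements on the left are independent over $M$. Indeed, the first involves an $e_i$ which does not occur in the second, so it is generic over $M$ and the second.

Put $u=s_{123}$ and $w=s_{124}$. Choose $v_1,v_2$ with
\[ (u,v_1)\equiv_M(s_{134},s_{234}),\qquad (v_2,w)\equiv_M(s_{124},s_{134}). \]
By Fact 2.1(iii), some $v$ realizes $tp(v_1/Mu)\cup tp(v_2/Mw)$. Then $(u-v)/a$, $(v-w)/b$ and $(u-w)/c$ all realize $tp(d/M)$. By $(*)$ there are $x,y,z\in K^*$ with
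\[ u-v=adx^m,\qquad v-w=bdy^m,\qquad u-w=cdz^m. \]
The first two add up to the third, so $a(x/z)^m+b(y/z)^m=c$.

\section{The Brauer group of a supersimple field}
For a field extension $L/K$, let $Br(L/K)$ be the group of classes in $Br(K)$ that are split by $L$. We need the following, for which see \cite[Chapters 2 and 4]{GS}.

\begin{Fact}
(i) A central division algebra over a field $F$, of dimension $r^2$, is split by some finite Galois extension of $F$. The degree of every finite extension splitting it is divisible by $r$.
\newline
(ii) If $L/K$ is a finite cyclic extension, then $Br(L/K)\cong K^*/N_{L/K}(L^*)$.
\end{Fact}

\begin{Theorem}
Every type-definable field $F$ has trivial Brauer group.
\end{Theorem}
{\em Proof.} By Wedderburn's theorem we may take $F$ to be infinite. Suppose that $\Delta$ is a central division algebra over $F$ of dimension $r^2>1$, and let $p$ be a prime dividing $r$. Choose a finite Galois extension $\Omega$ of $F$ which splits $\Delta$ and contains all the roots of $X^p-1$. Write $X^p-1=\prod_{i<p}(X-\zeta^i)$ with $\zeta\in\Omega$. (In characteristic $p$ we have $\zeta=1$.)

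The fixed field of a Sylow $p$-subgroup of $Gal(\Omega/F)$ has degree prime to $p$ over $F$, so it does not split $\Delta$. It is joined to $\Omega$ by a tower of cyclic extensions of degree $p$. At some step $K\subset L$ of this tower, $L$ splits $\Delta$ and $K$ does not. Thus $Br(L/K)\ne0$.

The degree $[K(\zeta):K]$ is a power of $p$ and is less than $p$, so $\zeta\in K$. Let $\sigma$ generate $Gal(L/K)$. By Hilbert's Theorem 90 there is $\theta\in L^*$ with $\sigma(\theta)=\zeta\theta$. Then $\theta^p\in K^*$, and for $x,y\in K$,
\[ N_{L/K}(x-y\theta)=\prod_{i<p}(x-\zeta^iy\theta)=x^p-\theta^py^p. \]
Being a finite extension of $F$, the field $K$ is type-definable. So this form takes every value in $K^*$, by Proposition 3.1. Fact 4.1(ii) now gives $Br(L/K)=0$, a contradiction.

\section{Commutativity of supersimple division rings}
\begin{Theorem}
Every division ring type-definable in $\bar M$ is commutative.
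\end{Theorem}

By passing to a saturated extension, this covers any division ring interpretable in any supersimple structure. In particular it covers the central division algebras over any supersimple field, saturated or not.

We write $C(X)$ for the centralizer of $X$, and use the following case of the double centralizer theorem \cite[Section 15]{Lam}.

\begin{Fact}
Let $D$ be a division ring with centre $Z$, and let $a\in D$. Then $D$ has finite left dimension over $C(a)$ if and only if $a$ is algebraic over $Z$. In that case $C(C(a))=Z(a)$.
\end{Fact}

Suppose that Theorem 5.1 fails. Let $D$ be a counterexample of least $SU$-rank, with centre $Z$. By Wedderburn's theorem $D$ is infinite, so Lemma 2.4 gives $SU(D)=\omega^\alpha n$. A proper type-definable division subring $E$ satisfies $SU(E)+SU(E)\le SU(D)$ by Lemma 2.3. It therefore has smaller rank than $D$, and is commutative. In particular $C(a)$ is a field for each $a\notin Z$. An element with noncommutative centralizer is thus central, which means:
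\begin{center}
$(**)$\quad if $ab\ne ba$, then $C(a)\cap C(b)=Z$.
\end{center}
This also shows that $Z$ is type-definable.

\begin{Lemma}
Every $a\in D\setminus Z$ is transcendental over $Z$, and satisfies $0<SU(C(a))<\omega^\alpha$.
\end{Lemma}
{\em Proof.} Suppose $a$ is algebraic. As $C(a)$ is commutative, Fact 5.2 gives $C(a)\subseteq C(C(a))=Z(a)$. So $D$ is finite-dimensional over $Z(a)$, and hence over $Z$. This contradicts Theorem 4.2.

Thus $a$ is transcendental. So $C(a)$ is infinite, and by Fact 5.2 the left dimension of $D$ over $C(a)$ is infinite. Applying Lemma 2.3 along a chain of subspaces of dimensions $0,1,\ldots,n+1$, we get $SU(C(a))\cdot(n+1)\le\omega^\alpha n$. Hence $SU(C(a))<\omega^\alpha$.

\begin{Lemma}
(i) For $a\in D\setminus Z$, the map $x\mapsto ax-xa$ is onto $D$.
\newline
(ii) The set of noncentral conjugacy classes of $D$ is bounded.
\end{Lemma}
{\em Proof.} Fix $M$ over which $D$ is type-definable. Given $a\notin Z$, let $x$ be generic over $Ma$, and let $y$ be either $ax-xa$ or $x^{-1}ax$. The elements which give the same value $y$ as $x$ does form the coset $x+C(a)$ or $C(a)^*x$ respectively. This coset is type-definable over $May$, so $SU(x/May)<\omega^\alpha$ by Lemma 5.3. Since
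\[ \omega^\alpha n=SU(x/Ma)\le SU(x/May)\oplus SU(y/Ma), \]
in both cases $y$ is generic over $Ma$.

(i) The image of $x\mapsto ax-xa$ is a type-definable left $C(a)$-subspace of $D$, and we have just seen that it has rank $SU(D)$. As $SU(C(a))>0$, it equals $D$ by Lemma 2.3.

(ii) We have seen that $a$ has a conjugate independent from $a$ over $M$. By Lemma 2.2, the conjugacy class of $a$ is determined by $tp(a/M)$.

\vspace{5mm}
\noindent
We finish by finding a noncentral element with a central power, contrary to Lemma 5.3. Fix $a\in D\setminus Z$.

\vspace{3mm}
\noindent
{\bf Case I. $char(D)=p>0$.}
\newline
By Lemma 5.4(i) there is $b$ with $ab-ba=1$. Then $a^pb-ba^p=pa^{p-1}=0$. So $a^p$ commutes with both $a$ and $b$, and $a^p\in Z$ by $(**)$.

\vspace{3mm}
\noindent
{\bf Case II. $char(D)=0$.}
\newline
Now $Z$ is infinite and type-definable, hence unbounded. Its additive group acts by translation on the bounded set of noncentral conjugacy classes, so some $t\ne0$ acts trivially. For every noncentral $x$, then, $tx$ is conjugate to $tx+t$, and so $x$ is conjugate to $x+1$.

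The permutations $\tau(x)=x+1$ and $\iota(x)=-x^{-1}$ of $D\setminus Z$ commute with conjugation, and satisfy
\[ \iota^2=(\tau\iota)^3=\mathrm{id}. \]
On conjugacy classes $\tau$ acts trivially. Hence so do $\iota^2$ and $\iota^3$, and therefore so does $\iota$.

Choose $b$ with $b^{-1}ab=-a^{-1}$. As $a$ is transcendental, $a\ne-a^{-1}$, so $ab\ne ba$. But $b^{-2}ab^2=a$, so $b^2\in Z$ by $(**)$, while $b\notin Z$.

\vspace{3mm}
\noindent
Both cases contradict Lemma 5.3, and Theorem 5.1 is proved.

\end{document}
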